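\documentclass[12pt]{article}

\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{remark}[theorem]{Remark}

\newcommand{\qede}{\hspace*{\fill}$\Diamond$\medskip}
\newcommand{\op}[1]{\ensuremath{\operatorname{#1}}}
\newcommand{\CT}{\op{CT}}
\newcommand{\ord}{\op{ord}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}

\title{Higher Mahler measures determine the polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

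\begin{document}
\maketitle

\begin{abstract}
  We find all pairs of real polynomials in one variable whose higher Mahler
  measures coincide. Every such coincidence comes from a substitution
  $x\mapsto\pm x^a$ or from inverting roots, and a number of measures that
  depends only on the degree is enough to detect it. The same holds for the
  multiple Mahler measures of a tuple of polynomials. The underlying result is
  that a real cosine polynomial is determined by the distribution of its values,
  up to a linear change of the angle. No genericity or positivity is assumed,
  and the classification of finite simple groups is not used.
\end{abstract}

\section{Preliminaries}

Kurokawa, Lal\'in and Ochiai \cite{klo} attach to nonzero polynomials
$P_1,\ldots,P_k$ in one variable the \emph{multiple Mahler measure}
\begin{equation*}
  \mu(P_1,\ldots,P_k) := \int_0^1 \prod_{j=1}^k
  \log\left|P_j(\e^{2\pi\mi\theta})\right| \id\theta .
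\end{equation*}
Taking $k$ copies of one polynomial $P$ gives its \emph{higher Mahler measure}
$\mu_k(P)$, and $\mu_1(P)$ is the usual logarithmic Mahler measure. The numbers
$\mu_k(P)$ are the derivatives at $s=0$ of the \emph{zeta Mahler measure}
$\int_0^1|P(\e^{2\pi\mi\theta})|^s\id\theta$ of Akatsuka \cite{aka}.

Borwein and Straub \cite{bs} evaluated many such measures by means of the
log-sine integrals
$\op{Ls}_n(\sigma)=-\int_0^\sigma\log^{n-1}|2\sin(\theta/2)|\id\theta$. Their
simplest case is
\begin{equation}\label{eq:ls}
  \mu_k(1+x) = -\frac1\pi \op{Ls}_{k+1}(\pi).
\end{equation}
That work was continued in \cite{bbsw}, and Lal\'in and Sinha \cite{ls} studied
the analogue of Lehmer's question. We take up the inverse problem. The measure
$\mu_1$ forgets a great deal, since it vanishes on every product of cyclotomic
polynomials. How much of $P$ can be recovered from all the $\mu_k(P)$?

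\begin{example}[Obvious coincidences]\label{eg:obvious}
  The polynomials $P(x)$ and $P(\pm x^a)$ have the same higher Mahler measures.
  So do two polynomials with the same modulus on the unit circle, such as
  $(1+2x)(1+3x)$ and $(1+2x)(3+x)$. The two effects can be combined. If
  $P=x^2-x-1$ and $Q=\phi-x/\phi$, with $\phi$ the golden ratio, then
  \[ P(x)P(1/x)=3-x^2-x^{-2},\qquad Q(x)Q(1/x)=3-x-x^{-1}, \]
  and so $\mu_k(P)=\mu_k(Q)$ for every $k$.
  \qede
\end{example}

By a \emph{cosine polynomial} of degree $n\ge1$ we mean
\begin{equation*}
  F(z)=\sum_{j=-n}^n f_jz^j,\qquad f_j=f_{-j}\in\R,\quad f_n\ne0 .
\end{equation*}
We call $F$ \emph{primitive} if the $j$ with $f_j\neq0$ have greatest common
divisor $1$. Equivalently, $F(\lambda z)=F(z)$ holds only for $\lambda=1$. If
$P\in\R[x]$ is nonzero and not a monomial, then
\begin{equation*}
  P(x)P(1/x)=F(x^a)
\end{equation*}
for a unique $a\ge1$ and a unique primitive cosine polynomial $F$, which we call
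the \emph{core} of $P$. Our main result says that Example \ref{eg:obvious}
accounts for all coincidences.

\begin{theorem}[Determination by higher Mahler measures]\label{thm:main}
  For every $n$ there is an integer $K(n)$ with the following property. Let
  $P,Q\in\R[x]$ be nonzero of degree at most $n$, neither a monomial, with cores
  $F$ and $G$. Then the following are equivalent:
  \begin{enumerate}[(a)]
    \item $\mu_k(P)=\mu_k(Q)$ for all $k\ge1$;
    \item $\mu_k(P)=\mu_k(Q)$ for $1\le k\le K(n)$;
    \item $G(z)=F(z)$ or $G(z)=F(-z)$.
  \end{enumerate}
\end{theorem}

Write $\CT$ for the constant term of a Laurent polynomial, which is also its
mean on the unit circle. Theorem \ref{thm:main} rests on the following statement.

\begin{theorem}[Determination by constant terms]\label{thm:cos}
  If two primitive cosine polynomials satisfy $\CT(F^k)=\CT(G^k)$ for all
  $k\ge1$, then $G(z)=F(z)$ or $G(z)=F(-z)$.
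\end{theorem}

The theorem fails for complex coefficients, as Example \ref{eg:complex} shows.

\begin{remark}[Earlier work]
  When the coefficients of $F$ are probabilities, $\CT(F^k)$ is the return
  probability of a random walk on $\Z$. The closest work we know is that of
  Larsen \cite{larsen}, who shows that most finitely supported unbiased walks
  are determined by their return probabilities. He uses Laplace's method and a
  Galois-theoretic analysis that depends on the classification of finite simple
  groups. His walks need not be symmetric. Our $F$ is symmetric, but its
  coefficients may have either sign, as they do for cores, and we allow no
  exceptions.

  Three ideas in our proof are borrowed. The link between constant terms and the
  small roots of $F(z)=t$ is classical; see Duistermaat and van der Kallen
  \cite{dvdk}. Playing complex conjugation against the monodromy at infinity is
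  Fried's device in his work on Davenport's problem \cite{fried}. Taking
  $\ell$-th convolution powers modulo $\ell$ is Schur's method
  \cite[Ch.~IV]{wielandt}, and Schur rings were brought to moment problems by
  Pakovich and Muzychuk \cite{pm}. Here that method is applied to maps between
  two different signed permutation modules, and the prime $2$ needs an argument
  of its own.
  \qede
\end{remark}

\section{From Mahler measures to constant terms}

We begin by showing that finitely many measures fix the distribution of $|P|$.

\begin{proposition}\label{prop:finite}
  For every $n$ there is an integer $K(n)$ such that the following holds. If
  $P$ and $Q$ are as in Theorem \ref{thm:main} and $\mu_k(P)=\mu_k(Q)$ for
  $1\le k\le K(n)$, then $|P|$ and $|Q|$ have the same distribution on the unit
  circle.
\end{proposition}

\begin{proof}
  Write $P(z)P(1/z)=p(z+1/z)$, where $p$ is a nonconstant real polynomial of
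  degree at most $n$. The distribution of $|P|^2$ has the density
  \begin{equation*}
    \rho_P(t)=\frac1\pi\sum_{\substack{-2<x<2\\ p(x)=t}}
    \frac{1}{|p'(x)|\sqrt{4-x^2}},\qquad t>0,
  \end{equation*}
  which we set equal to $0$ at the critical values of $p$. This is a
  semialgebraic function of $t$ and the coefficients of $p$. In a semialgebraic
  family of sets the number of connected components is bounded
  \cite[\S9.3]{bcr}. Hence $\rho_P-\rho_Q$ changes sign at most $K(n)$ times on
  $(0,\infty)$, for some $K(n)$ that depends only on $n$.

  It follows that there is a nonzero polynomial $R$ of degree at most $K(n)$
  with $R(\log t)(\rho_P(t)-\rho_Q(t))\ge0$ for all $t>0$. The integral of this
  function is $0$, because
  $\int_0^\infty\rho_P(t)\log^kt\id t=2^k\mu_k(P)$ for $k\geq0$, and likewise
  for $Q$. So $\rho_P=\rho_Q$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:cos}]
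  On the unit circle, $|P|^2$, $F(z)$ and $F(-z)$ have the same distribution. So
  (c) implies (a), and (a) implies (b). If (b) holds, then $F$ and $G$ have the
  same distribution by Proposition \ref{prop:finite}. Thus $\CT(F^k)=\CT(G^k)$
  for all $k$, and Theorem \ref{thm:cos} gives (c).
\end{proof}

We next pass from constant terms to roots. Let $F$ have degree $n$. For large
$|t|$, the equation $F(z)=t$ has $n$ small roots $z_0,\ldots,z_{n-1}$, and the
other roots are their inverses. Comparing coefficients of $z^n$, we find
\begin{equation*}
  t-F(z)=\frac{(-1)^{n+1}f_n}{z_0\cdots z_{n-1}}\,
  \prod_{j=0}^{n-1}(1-z_jz)(1-z_j/z).
\end{equation*}
Averaging the logarithm over $|z|=1$ yields
\begin{equation}\label{eq:prod}
  \exp\left(-\sum_{k\ge1}\frac{\CT(F^k)}{k\,t^k}\right)
  =\frac{(-1)^{n+1}f_n}{t\,z_0\cdots z_{n-1}} .
\end{equation}
This formula is equally valid when the coefficients $f_j=f_{-j}$ are complex.

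\section{Cosine polynomials with the same constant terms}

In this section $F$ and $G$ satisfy the hypotheses of Theorem \ref{thm:cos}.
Their degrees are $n$ and $m$, and their leading coefficients are $f_n$ and
$g_m$. Changing the sign of both if necessary, we assume that $f_n>0$.

The plan is as follows. Equation \eqref{eq:prod} makes each root of $G(w)=t$ a
product of rational powers of the roots of $F(z)=t$, up to a constant. We remove
factors from this product, one prime divisor of $n$ at a time, until a single
root is left.

\subsection{The roots at infinity}

We regard the small roots as Puiseux series in $1/t$ and put
$\zeta_n=\e^{2\pi\mi/n}$. Then
\begin{equation}\label{eq:z}
  z_j=Z(\zeta_n^j\,t^{-1/n}),\qquad Z(s)=\alpha s+\cdots\in\R[[s]],\quad\alpha\ne0,
\end{equation}
for $j\in\Z/n\Z$. In the same way there is a series
$W(s)=\beta s+\cdots\in\R[[s]]$, with $\beta\neq0$, such that the small roots of
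$G(w)=t$ are
\begin{align}
  w_j&=W(\zeta_m^j\,t^{-1/m}) &&\text{if $g_m>0$ or $m$ is odd},\label{eq:w}\\
  w_j&=W(\zeta_{2m}^{2j+1}\,t^{-1/m}) &&\text{if $g_m<0$ and $m$ is even}.\label{eq:wbad}
\end{align}

Let $L$ be the field generated over $\C(t)$ by all the $z_j$ and $w_j$, and let
$\Gamma$ be its Galois group. The automorphism
$t^{-r}\mapsto\e^{2\pi\mi r}t^{-r}$ of Puiseux series restricts to an element
$c\in\Gamma$ with $cz_j=z_{j+1}$ and $cw_j=w_{j+1}$.

The group $L^\times/\C^\times$ is torsion-free. We write it additively and embed
it in the $\Q[\Gamma]$-module $(L^\times/\C^\times)\otimes\Q$. Let $u_j$ and
$v_j$ be the classes of $z_j$ and $w_j$. Then $\Gamma$ permutes the vectors
$\pm u_j$, and also the vectors $\pm v_j$. By \eqref{eq:prod},
\begin{equation*}
  e:=\sum_ju_j=\sum_jv_j\ne0 .
\end{equation*}
Let $V$ be the $\Q$-span of the $u_j$.

\begin{proposition}\label{prop:V}
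  The module $V$ is irreducible, and its $c$-fixed vectors form the line $\Q e$.
  It is also spanned by the $v_j$. The order of $c$ on $V$ is $n$, and $m=n$.
\end{proposition}

\begin{proof}
  Averaging $u_j$ over the powers of $c$ gives $e/n$, so the fixed vectors are
  the multiples of $e$.

  Each $z_j$ is a unit in the integral closure of $\C[t]$ in $L$. Hence a nonzero
  $x\in V$ has a multiple that is the class of a nonconstant function whose zeros
  and poles all lie over $t=\infty$. The places over $\infty$ are conjugate under
  $\Gamma$. So $\ord(\gamma x)\ne0$ for some $\gamma\in\Gamma$, where $\ord$ is
  the order of Puiseux series. Since $c$ preserves $\ord$, the average of
  $\gamma x$ over the powers of $c$ is a nonzero multiple of $e$. Thus every
  nonzero submodule of $V$ contains $e$, and $V$ is irreducible by Maschke's
  theorem. For the same reason the span of the $v_j$ is irreducible. It contains
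  $e$, so it equals $V$.

  If $u_j=u_k$, then $z_j=\lambda z_k$ for some $\lambda\in\C^\times$. Then
  $F(\lambda z_k)=F(z_k)$, and since $z_k$ is not constant we have
  $F(\lambda z)=F(z)$ identically. Primitivity gives $\lambda=1$ and $j=k$. So
  the $u_j$ are distinct, and $c$ has order $n$ on $V$. By symmetry it has
  order $m$.
\end{proof}

\subsection{Intertwiners}

Put $C=\Z/n\Z$. Let $\Q[C]$ be the space of functions $C\to\Q$, with convolution
$*$ and standard basis $\delta_j$. For a character $\chi$ of $C$ we write
$\hat\eta(\chi)=\sum_j\eta(j)\chi(j)$, and we put $\sigma(\eta)=\sum_j\eta(j)$.

Each $\gamma\in\Gamma$ acts on the roots by
\begin{equation*}
  \gamma z_j=z_{\gamma j}^{s(j)},\qquad \gamma w_k=w_{\gamma'k}^{s'(k)},
\end{equation*}
where $j\mapsto\gamma j$ and $k\mapsto\gamma'k$ are permutations of $C$, and the
signs $s(j),s'(k)$ depend on $\gamma$. This gives two orthogonal actions of
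$\Gamma$ on $\Q[C]$, namely $\delta_j\mapsto s(j)\delta_{\gamma j}$ and
$\delta_k\mapsto s'(k)\delta_{\gamma'k}$. We call the two modules $M$ and $M'$.
They come with equivariant surjections
\begin{equation*}
  \pi\colon M\to V,\quad\delta_j\mapsto u_j,\qquad
  \pi'\colon M'\to V,\quad\delta_k\mapsto v_k .
\end{equation*}

In both modules $c$ acts as the shift. So an equivariant map $M'\to M$ is
convolution by some $\eta\in\Q[C]$. Let $\cH$ be the space of these $\eta$.
Explicitly, $\eta\in\cH$ if and only if
\begin{equation}\label{eq:equiv}
  \eta(\gamma j-\gamma'k)=s(j)\,s'(k)\,\eta(j-k)
  \qquad\text{for all $\gamma\in\Gamma$ and $j,k\in C$}.
\end{equation}

Call $\eta$ \emph{radial} if $\eta(j)$ depends only on the order of $j$ in $C$.
We shall use two closure properties of $\cH$.
\begin{enumerate}[(i)]
  \item If $\eta\in\cH$, then by \eqref{eq:equiv} the restriction of $\eta$ to any
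    level set of $|\eta|$, extended by zero, lies in $\cH$. It is radial if $\eta$
    is.
  \item If $\eta\in\cH$ is radial, then its convolution matrix is symmetric. As the
    actions are orthogonal, it is also an equivariant map $M\to M'$. Hence the odd
    convolution powers of $\eta$ lie in $\cH$. In the same way, $|\eta|$ and its odd
    convolution powers satisfy \eqref{eq:equiv} with the signs omitted.
\end{enumerate}

Let $D$ be the set of characters $\chi$ such that $\chi(1)$ is an eigenvalue of
$c$ on $V\otimes\C$. It contains the trivial character. Since $c$ has order $n$
on $V$,
\begin{equation}\label{eq:faithful}
  \text{for each prime $\ell\mid n$, some $\chi\in D$ is faithful on the Sylow
  subgroup $C_\ell$.}
\end{equation}

\begin{proposition}\label{prop:h}
  Every $\eta\in\cH$ satisfies
  \begin{equation}\label{eq:rel}
    \sum_j\eta(j)\,u_j=\sigma(\eta)\,v_0 .
  \end{equation}
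  There is an $h\in\cH$ with $\sigma(h)=1$, with $|\hat h|=1$ on $D$, and with
  $\hat h=0$ off $D$. Moreover,
  \begin{equation}\label{eq:hat}
    \hat\eta(\chi)=\sigma(\eta)\,\hat h(\chi)\qquad(\eta\in\cH,\ \chi\in D).
  \end{equation}
\end{proposition}

\begin{proof}
  The $c$-fixed vectors form a line in $V$ and a line in $M'$. Therefore the
  endomorphisms of $V$ are scalars, and $V$ occurs once in $M'$. So every
  equivariant map $M'\to V$ is a multiple of $\pi'$. Evaluating at
  $\sum_k\delta_k$, we obtain $\pi(\eta*x)=\sigma(\eta)\pi'(x)$ for all $x\in M'$.
  This gives \eqref{eq:rel}.

  Let $h$ be $\pi'$ followed by an equivariant section of $\pi$. Then
  $\sigma(h)=1$. The kernel of convolution by $h$ is $\ker\pi'$, so $\hat h$ is
  supported exactly on $D$. Composing with the transpose gives an endomorphism of
  $M'$ with eigenvalues $|\hat h(\chi)|^2$. It is a scalar on
  $(\ker\pi')^\perp\cong V$, and the trivial character shows that the scalar is
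  $1$.

  Finally, \eqref{eq:rel} says that $\sum_j(\eta(j)-\sigma(\eta)h(j))c^j$ kills
  $u_0$. As $u_0$ generates $V$ over $\Q[c]$, we obtain \eqref{eq:hat}.
\end{proof}

We now use that the coefficients are real.

\begin{proposition}\label{prop:real}
  Case \eqref{eq:wbad} does not occur, and $h$ is radial.
\end{proposition}

\begin{proof}
  Conjugating the coefficients of Puiseux series permutes the roots. It therefore
  induces a $\Q$-linear map $\kappa$ of $V$, and $\kappa u_j=u_{-j}$ by
  \eqref{eq:z}. From $v_0=\sum_jh(j)u_j$ we get $\kappa v_0=\sum_jh(j)u_{-j}$.

  In case \eqref{eq:wbad} we have $\kappa v_0=c^{-1}v_0$. So for $\chi\in D$,
  \[ \chi(1)^{-1}\hat h(\chi)=\overline{\hat h(\chi)},\qquad\text{that is,}\qquad
     \hat h(\chi)^2=\chi(1). \]
  Since $n$ is even in this case, \eqref{eq:faithful} provides a $\chi\in D$ of
  even order $r$. Then $\hat h(\chi)$ is a root of unity of order $2r$ in
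  $\Q(\zeta_r)$, which is impossible.

  So \eqref{eq:w} holds and $\kappa v_0=v_0$. Hence $\hat h$ is real, with values
  in $\{0,\pm1\}$. Because $h$ is $\Q$-valued, Galois conjugation now gives
  $\hat h(\chi^k)=\hat h(\chi)$ for all $k$ prime to $n$. By Fourier inversion,
  $h(kj)=h(j)$ for all such $k$.
\end{proof}

\subsection{The odd primes}

Let $\ell$ be an odd prime dividing $n$. Write $C=C_\ell\oplus C'$, and let
$\tau\in C$ have order $\ell$. For radial $\eta$ we define the radial function
\begin{equation*}
  \partial_\ell\eta(y):=
  \begin{cases}\eta(y)-\eta(y+\tau)&\text{if $y\in C'$},\\ 0&\text{otherwise}.\end{cases}
\end{equation*}

\begin{proposition}\label{prop:odd}
  If $\eta\in\cH$ is radial, then $\partial_\ell\eta\in\cH$ and
  $\sigma(\partial_\ell\eta)=\sigma(\eta)$.
\end{proposition}

\begin{proof}
  By linearity and (i), we may assume that $\eta$ takes its values in
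  $\{0,\pm1\}$. In $\Z[C]$, the $\ell$-th convolution power satisfies
  \begin{equation*}
    \eta^{*\ell}\equiv\sum_j\eta(j)\,\delta_{\ell j}\pmod\ell .
  \end{equation*}
  We group the terms by the cosets of $\langle\tau\rangle$. If the
  $C_\ell$-component of $j$ has order at least $\ell^2$, then $\eta$ is constant
  on $j+\langle\tau\rangle$, and this coset contributes $0$ modulo $\ell$. Every
  other coset has the form $y+\langle\tau\rangle$ with $y\in C'$. Its contribution
  to the coefficient of $\delta_{\ell y}$ is
  \[ \eta(y)+(\ell-1)\eta(y+\tau)\equiv\partial_\ell\eta(y)=\partial_\ell\eta(\ell y). \]
  The same computation applies to $|\eta|$, and so
  \begin{equation*}
    \partial_\ell\eta\equiv\eta^{*\ell},\qquad
    \partial_\ell|\eta|\equiv|\eta|^{*\ell}\pmod\ell .
  \end{equation*}
  By (ii), $\partial_\ell\eta$ satisfies \eqref{eq:equiv} modulo $\ell$, and
  $\partial_\ell|\eta|$ satisfies the unsigned version modulo $\ell$.

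  We turn the first of these congruences into an equality. The values of
  $\partial_\ell\eta$ lie in $\{0,\pm1,\pm2\}$, so it vanishes exactly where it
  vanishes modulo $\ell$. Also, $|\partial_\ell\eta|=1$ exactly where
  $\partial_\ell|\eta|\not\equiv0$ modulo $\ell$. Hence, for $\partial_\ell\eta$,
  the two sides of \eqref{eq:equiv} have the same absolute value, which is $0$,
  $1$ or $2$. They are congruent modulo the odd prime $\ell$, so they are equal.
  Thus $\partial_\ell\eta\in\cH$.

  Now take $\chi\in D$ faithful on $C_\ell$. The sum of $\chi$ over the elements
  of order $\ell^i$ is $1$ for $i=0$, is $-1$ for $i=1$, and is $0$ for $i\geq2$.
  Consequently $\widehat{\partial_\ell\eta}(\chi)=\hat\eta(\chi)$, and
  \eqref{eq:hat} gives $\sigma(\partial_\ell\eta)=\sigma(\eta)$.
\end{proof}

We apply the operators $\partial_\ell$ to $h$ in turn, for all odd primes
$\ell\mid n$. Each step keeps the support inside the subgroup reached at the
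previous step. The outcome is a radial element of $\cH$ with sum $1$, supported
on the Sylow $2$-subgroup $C_2$. One of its pieces in (i) has nonzero sum.
Rescaling that piece, we obtain
\begin{equation}\label{eq:eta}
  \text{a radial $\eta\in\cH$, supported on $C_2$, with values in $\{0,\pm1\}$
  and $\sigma(\eta)\ne0$.}
\end{equation}
If $n$ is odd, this says that $\delta_0\in\cH$.

\subsection{The prime two}

\begin{proposition}\label{prop:two}
  If $n$ is even, then $\delta_0\in\cH$ or $\delta_{n/2}\in\cH$.
\end{proposition}

\begin{proof}
  Take $\eta$ as in \eqref{eq:eta}, and let $\eta_i$ be its value on the elements
  of order $2^i$. For $\chi\in D$ faithful on $C_2$ we have
  $\hat\eta(\chi)=\eta_0-\eta_1$. So \eqref{eq:hat} gives
  \begin{equation}\label{eq:balance}
    |\eta_0+\eta_1+S|=|\eta_0-\eta_1|\ne0,\qquad
    \text{where } S:=\sum_{i\ge2}2^{i-1}\eta_i .
  \end{equation}
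  Let $J$ be the largest index with $\eta_J\ne0$. If $J\le1$, then
  \eqref{eq:balance} forces $\eta_0\eta_1=0$, and we are done.

  Suppose that $J\ge2$, and choose the sign of $\eta$ so that $\eta_J=1$. Then
  \[ S\ge2^{J-1}-(2+4+\cdots+2^{J-2})=2, \]
  with equality only if $\eta_i=-1$ for $2\le i<J$. So \eqref{eq:balance} forces
  $S=2$, and $\{\eta_0,\eta_1\}$ is $\{0,-1\}$ or $\{1,-1\}$.

  Let $B\subseteq C$ be the subgroup of order $r=2^J$. Let $\omega$ be the
  character of $B$ of order two, extended by zero to $C$. We have shown that
  \begin{equation*}
    \eta=b\,\delta_\xi-\omega,\qquad b\in\{1,2\},\quad\xi\in\{0,n/2\}.
  \end{equation*}
  It is enough to prove that $\omega\in\cH$. Since $\delta_\xi*\omega=\omega$ and
  $\omega*\omega=r\omega$, we have
  \begin{equation*}
    \eta*\eta*\eta-b^2\eta=(r-2b)(b-r)\,\omega .
  \end{equation*}
  By (ii), this finishes the proof unless $r=4$ and $b=2$.

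  In the remaining case, $\eta/2$ acts on each coset of $B$ by a triality
  symmetry of the root system $D_4$. To deal with it we keep track of the
  constants that were discarded in forming $V$.

  Relabelling $w_j$ as $w_{j+n/2}$ if necessary, we may assume that $\xi=0$. This
  replaces $W(s)$ by $W(-s)$, which is still real. Put $q=n/4$, so that
  $\zeta_n^q=\mi$ and $\sigma(\eta)=2$. For $x\in\Z[C]$ write
  $z^x=\prod_jz_j^{x(j)}$ and $w^x=\prod_jw_j^{x(j)}$. Consider the vectors
  \begin{equation}\label{eq:roots}
    x=\pm(\delta_j+\varepsilon\delta_k)\in M',\qquad
    \varepsilon=\pm1,\quad k-j\in B\setminus\{0\}.
  \end{equation}
  The permutations $\gamma'$ preserve the relation $k-j\in B$, because
  $|\eta|*|\eta|$ is $4$ times the indicator function of $B$. So $\Gamma$ permutes
  the vectors \eqref{eq:roots}.

  For each such $x$ the vector $\frac12\eta*x$ is integral, and
  $\pi(\frac12\eta*x)=\pi'(x)$. Hence
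  \begin{equation*}
    \vartheta(x):=w^x\big/z^{\frac12\eta*x}
  \end{equation*}
  lies in $\C^\times$. By equivariance, $\vartheta(\gamma x)=\vartheta(x)$ for
  $\gamma\in\Gamma$, and clearly $\vartheta(-x)=1/\vartheta(x)$. We read off
  $\vartheta$ from the leading terms in \eqref{eq:z} and \eqref{eq:w}:
  \begin{equation*}
    \begin{array}{c|c|c}
      x & \frac12\eta*x & \vartheta(x)\\[2pt] \hline
      \delta_0+\delta_q & \delta_0+\delta_q & \beta^2/\alpha^2\\
      \delta_0-\delta_q & \delta_{3q}-\delta_{2q} & -1\\
      \delta_0+\delta_{2q} & \delta_q+\delta_{3q} & -\beta^2/\alpha^2\\
      \delta_0-\delta_{2q} & \delta_0-\delta_{2q} & 1
    \end{array}
  \end{equation*}
  Up to sign, every vector \eqref{eq:roots} is a shift of one of these four. As
  $\alpha$ and $\beta$ are real, $\vartheta(x)$ is always real, and its sign is
  $-\varepsilon\,\omega(j-k)$.

  An element $\gamma$ replaces $(j,k,\varepsilon)$ by
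  $(\gamma'j,\gamma'k,s'(j)s'(k)\varepsilon)$ and does not change this sign.
  Therefore
  \begin{equation*}
    \omega(\gamma'j-\gamma'k)=s'(j)\,s'(k)\,\omega(j-k).
  \end{equation*}
  This also holds when $j=k$, and when $j-k\notin B$. So convolution by $\omega$
  is an equivariant map $M'\to M'$. Composing it with $\eta$ shows that
  $\eta*\omega=-2\omega$ lies in $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cos}]
  By \eqref{eq:eta} for odd $n$, and by Proposition \ref{prop:two} for even $n$,
  we have $\delta_\xi\in\cH$ for some $\xi$. Then \eqref{eq:rel} gives $v_0=u_\xi$,
  so $w_0=\lambda z_\xi$ with $\lambda\in\C^\times$. From
  $G(\lambda z_\xi)=t=F(z_\xi)$ we conclude that $G(\lambda z)=F(z)$ identically.
  Since both polynomials are invariant under inversion,
  \[ F(z)=F(1/z)=G(\lambda/z)=G(z/\lambda)=F(z/\lambda^2). \]
  As $F$ is primitive, $\lambda=\pm1$.
\end{proof}

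\section{Consequences and limits}

\subsection{Integer polynomials}

For irreducible polynomials, the core can be replaced by the polynomial itself.

\begin{corollary}\label{cor:irr}
  Let $P,Q\in\Z[x]$ be irreducible over $\Q$, neither a monomial, and suppose that
  $\mu_k(P)=\mu_k(Q)$ for all $k$.
  \begin{enumerate}[(a)]
    \item There are positive integers $a,b$ with $b\deg P=a\deg Q$ such that
      every root $y$ of $Q$ satisfies $y^b=\pm x^{\pm a}$ for some root $x$ of $P$.
    \item If $P(x)P(1/x)$ and $Q(x)Q(1/x)$ are primitive, then $Q(x)$ is
      $\pm P(\pm x)$ or $\pm x^{\deg P}P(\pm1/x)$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  By Theorem \ref{thm:main}, we have $P(x)P(1/x)=F(x^a)$ and
  $Q(x)Q(1/x)=F(\pm x^b)$. Comparing degrees and zeros gives (a). In (b) we have
  $a=b=1$. Unique factorization then makes $Q$ a rational multiple of $P(\pm x)$
  or of its reciprocal, and the multiplier has square $1$.
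\end{proof}

\begin{example}[Log-sine integrals and Lehmer's polynomial]
  The evaluation \eqref{eq:ls} has a converse. If $P\in\R[x]$ satisfies
  $\mu_k(P)=-\frac1\pi\op{Ls}_{k+1}(\pi)$ for all $k$, then
  $P(x)=\pm x^j(1\pm x^a)$. Indeed, the core of $P$ is $2\pm(z+1/z)$, and a
  polynomial whose nonzero roots lie on the unit circle is determined by its
  modulus there, up to a monomial factor.

  Likewise, let
  \[ \Lambda(x)=x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1 \]
  be Lehmer's polynomial. Then $\Lambda(x)\Lambda(1/x)=x^{10}+2x^9+\cdots$ is
  primitive. So a real polynomial has the higher Mahler measures of $\Lambda$
  exactly when its modulus on the unit circle is $|\Lambda(\pm x^b)|$ for some $b$.
  \qede
\end{example}

\subsection{Multiple Mahler measures}

For a tuple of polynomials, one substitution serves for all members at once.

\begin{corollary}\label{cor:multi}
  Let $P_1,\ldots,P_r$ and $Q_1,\ldots,Q_r$ be nonzero real polynomials with
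  \[ \mu(P_{i_1},\ldots,P_{i_k})=\mu(Q_{i_1},\ldots,Q_{i_k}) \]
  for all $k$ and all $i_1,\ldots,i_k$. Then there are positive integers $a,b$, a
  sign $\varepsilon$, and Laurent polynomials $F_1,\ldots,F_r$ such that
  \begin{equation*}
    P_i(x)P_i(1/x)=F_i(x^a),\qquad Q_i(x)Q_i(1/x)=F_i(\varepsilon x^b)
    \qquad(1\le i\le r).
  \end{equation*}
\end{corollary}

\begin{proof}
  The mean of $\prod_i|P_i|^{s_i}$ on the unit circle is holomorphic near
  $s_1=\cdots=s_r=0$. So the mixed moments of the $\log|P_i|$ determine their
  joint distribution, and the two tuples have the same joint distribution of
  moduli. If all the moduli are constant, there is nothing more to prove.

  Otherwise write $P_i(x)P_i(1/x)=F_i(x^a)$ and $Q_i(x)Q_i(1/x)=G_i(x^b)$ for all
  $i$, with $a$ and $b$ as large as possible. For $\lambda\in\R^r$ outside finitely
  many hyperplanes, $\sum_i\lambda_iF_i$ and $\sum_i\lambda_iG_i$ are primitive
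  cosine polynomials with the same distribution. By Theorem \ref{thm:cos}, such a
  $\lambda$ lies in one of the two linear subspaces
  \[ \Big\{\lambda:\ \sum_i\lambda_iG_i(z)=\sum_i\lambda_iF_i(\varepsilon z)\Big\},
     \qquad\varepsilon=\pm1 . \]
  Hence one of these subspaces is all of $\R^r$.
\end{proof}

\subsection{Two hypotheses that cannot be dropped}

\begin{example}[Complex coefficients]\label{eg:complex}
  Let $\nu\ne0$ be real, put $X=z+1/z$, and consider
  \begin{equation*}
    F=(X^2-2\nu X-4)^2,\qquad G=16\nu^2+(X^2-2\mi\nu X-4)^2 .
  \end{equation*}
  Both are primitive, and $G(z)\neq F(\pm z)$ because $G$ is not real.
  Nevertheless $\CT(F^k)=\CT(G^k)$ for all $k$.

  To see this, let $z_1,z_2$ be the small roots of $X^2-2\nu X-4=r$ for large
  $|r|$. The two numbers
  \[ z_1z_2+\frac1{z_1z_2}+2,\qquad\frac{z_1}{z_2}+\frac{z_2}{z_1}+2 \]
  have sum $-r$ and product $4\nu^2$. So the first is $-(r+r')/2$, where
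  $r'=\sqrt{r^2-16\nu^2}\sim r$. This expression is unchanged when $(\nu,r,r')$ is
  replaced by $(\mi\nu,r',r)$. Hence $z_1z_2$ is also the product of the small
  roots of $X^2-2\mi\nu X-4=r'$. Using both $r$ and $-r$, we find that the small
  roots of $F=r^2$ and of $G=r^2$ have the same product. Now \eqref{eq:prod}
  proves the claim.
  \qede
\end{example}

\begin{example}[Several variables]
  For $|x|=1$ the quotient $(1+2x)/(2+x)$ has modulus $1$, and it can be absorbed
  into a second variable $y$ on the unit circle. So the irreducible polynomial
  $2+x+y+2xy$ has the same higher Mahler measures, taken over the two-torus, as
  the product $(2+x)(1+y)$. Substitutions of this kind are studied by Lal\'in and
  Nair \cite{ln}.
  \qede
\end{example}

\section{Conclusion}

For real polynomials in one variable, the higher Mahler measures lose only what
Example \ref{eg:obvious} shows they must lose. By Szeg\H{o}'s limit theorem,
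Theorem \ref{thm:cos} also has a spectral form: the limiting eigenvalue
distribution of a real symmetric banded Toeplitz matrix determines its symbol,
up to the substitutions $z\mapsto\pm z^a$.

The paper \cite{bs} closes with two conjectures of Rodriguez-Villegas and with
Lehmer's question. The conjectures have since been proved by Brunault and Wang,
as reported in \cite{zhou}. Our results make no progress on Lehmer's question,
which concerns the size of $\mu_1$ alone.

We also leave two questions of our own. First, does Theorem \ref{thm:main} hold
for $P,Q\in\C[x]$, if rotations and reflections of the circle are allowed? The
function $|P|^2$ is then a real trigonometric polynomial that need not be even.
Example \ref{eg:complex} is no obstacle there, but our proof does not apply.
Second, how small can $K(n)$ be? Proposition \ref{prop:finite} makes no attempt
at a good bound.

\end{document}
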